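\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,tikz}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\Rhat}{\widehat{\mathcal{R}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Chains, antichains, and the shadow monomial basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be any field, let $\xx$ be an $n \times n$ array of variables, and let
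$I_n \subseteq \FF[\xx]$ be generated by the row sums, the column sums, and the
quadratic monomials supported in a single row or column. Rhoades proved that $I_n$
is the orbit harmonics ideal of the permutation matrices, and that its standard
monomials are read off from the corners of Viennot's shadow lines. We give a short
proof which uses neither tableaux nor the Schensted correspondence. A rook placement
with $r$ empty rows is completed to a permutation of $n+r$ letters. If this
permutation has an increasing subsequence of length $r+1$, the pigeonhole principle
shows that the monomial of the placement is not standard. If it has none, it splits
into $r$ decreasing subsequences, and these trace out the required shadow lines.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $\FF$ and an integer $n \geq 1$, and put $[n] = \{1, \dots, n\}$. Let
$\FF[\xx]$ be the polynomial ring with one variable $x_{i,j}$ for each point of the
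\emph{board} $[n] \times [n]$. We use Cartesian coordinates, so that $(i,j)$ and
$x_{i,j}$ lie in \emph{column} $i$ and \emph{row} $j$. This note concerns an ideal
introduced by Rhoades \cite{Rhoades}.

\begin{defn}
\label{def:ideal}
The ideal $I_n \subseteq \FF[\xx]$ is generated by
\begin{itemize}
\item the products of two variables, equal or not, which share a row or a column, and
\item the sum of the variables in each row, and the sum of the variables in each column.
\end{itemize}
\end{defn}

Viennot \cite{Viennot} associated a family of staircase paths, the shadow lines, to
each permutation $w \in \symm_n$. Multiplying the variables at their northeast
corners gives the \emph{shadow monomial} $\sss(w)$. The main theorem of Rhoades
\cite[Thm.~3.12]{Rhoades} says that $\{ \sss(w) : w \in \symm_n \}$ is the standard
monomial basis of $\FF[\xx]/I_n$ for the Toeplitz term order, and that $I_n$ is the
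associated graded ideal of the vanishing ideal of the permutation matrices. It
follows that
\begin{equation}
\label{eq:hilbert}
\Hilb(\FF[\xx]/I_n; q) = \sum_{w \in \symm_n} q^{\,n - \lis(w)},
\end{equation}
where $\lis(w)$ is the greatest length of an increasing subsequence of $w$. We give
a simpler proof (Theorem~\ref{thm:main}) of the whole theorem, over every field.

The substance of the theorem is that every standard monomial is a shadow monomial; a
dimension count does the rest. In \cite{Rhoades} this takes three steps. A family of
relations is established by induction (Lemma~3.1 there). Shadow sets are
characterized by two ballot conditions (Lemma~3.6), using the bijectivity of the
Schensted correspondence and Viennot's theorem that iterated shadows compute it.
Finally (Lemma~3.11), a walk across the shadow lines, started at the first failure
of a ballot condition, selects a relation on a smaller board, which is transported
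back by a module homomorphism. The theorem has since been extended to colored
permutations by Liu \cite{Liu} and to rook placement loci by Liu and Zhu \cite{LZ},
both over $\mathbb{C}$. Oh and Rhoades \cite{OR} extended it to contingency tables.
Their work reproves it in characteristic zero by means of RSK, Lefschetz theory, and
polarization operators.

We replace the three steps by one dichotomy. Given a rook placement $\RRR$ with $r$
empty rows and $r$ empty columns, we fill the empty columns with an increasing chain
of points north of the board, and the empty rows with an increasing chain east of it.
Call the result $\Rhat$.
\begin{itemize}
\item Suppose $\Rhat$ has a chain of $r+1$ points. Then the monomial of $\RRR$ is not
standard, because a monomial of degree $n-r$ confined to $n-r-1$ columns (or rows)
lies in $I_n$ (Lemma~\ref{lem:chain}).
\item Suppose it has none. Then $\Rhat$ is a union of $r$ antichains, each running
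from the northern chain to the eastern one. These trace the shadow lines of a
permutation with shadow set $\RRR$ (Lemma~\ref{lem:antichain}).
\end{itemize}
Both lemmas are proved directly from the definitions. The only outside fact used for
Theorem~\ref{thm:main} is that the standard monomials of an ideal give a basis of the
quotient.

Several ingredients are borrowed. The closing dimension count is that of
\cite{Rhoades}. The relation in Lemma~\ref{lem:chain} is a variant of the one used
there, and complementary sums and the pigeonhole principle already occur in the proof
of \cite[Lem.~3.1]{Rhoades}, where they dispose of an error term. Reduction along a
long monotone subsequence is familiar from invariant theory; see Baik and Rains
\cite[\S 8]{BR}. The partition into antichains is Mirsky's \cite{Mirsky}, and working
from the opposite corner is the usual way to undo a step of Viennot's construction;
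see \cite[\S 2]{CPY}. Liu and Zhu \cite{LZ} also extend rook placements to larger
permutations, in order to attach basis monomials to the points of their locus. What
we add is the use of $\Rhat$ as a single test, whose two outcomes supply the relation
and the permutation respectively.

{\bf Section~\ref{sec:background}} collects definitions and standard facts.
{\bf Section~\ref{sec:basis}} contains the proof. For completeness,
{\bf Section~\ref{sec:module}} recalls how the graded module structure follows, and
{\bf Section~\ref{sec:conclusion}} records a byproduct and a question.

\section{Background}
\label{sec:background}

\subsection{Gr\"obner theory}
Throughout, $<$ is the lexicographic order on monomials coming from any total order
on the variables which satisfies
\begin{equation}
\label{eq:order}
x_{i,j} \geq x_{i',j'} \quad \text{whenever } i \leq i' \text{ and } j \leq j'.
\end{equation}
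One example is the \emph{Toeplitz order} of \cite{Rhoades}, for which
$x_{1,1} > x_{2,1} > x_{1,2} > x_{3,1} > x_{2,2} > x_{1,3} > \cdots$.
Condition \eqref{eq:order} and the ideal $I_n$ are both preserved by interchanging
rows and columns.

A monomial is \emph{standard} if it is not the leading monomial of a nonzero element
of $I_n$. The standard monomials descend to a basis of $\FF[\xx]/I_n$; see
\cite[Ch.~5, \S 3]{CLO}.

\subsection{Orbit harmonics}
Identify $w \in \symm_n$ with the $0,1$-matrix whose ones lie on its \emph{graph}
$\{(i,w(i)) : i \in [n]\}$. Let $P_n$ be the set of these matrices and let
$\II(P_n) \subseteq \FF[\xx]$ be its vanishing ideal. The \emph{associated graded
ideal} $\gr \II(P_n)$ is spanned by the top-degree homogeneous components of the
nonzero elements of $\II(P_n)$.

Let $L_d$ be the space of functions $P_n \to \FF$ given by polynomials of degree at
most $d$, with $L_{-1} = 0$. A form of degree $d$ lies in $\gr \II(P_n)$ exactly when
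it agrees on $P_n$ with a polynomial of lower degree. Restriction to $P_n$ therefore
induces isomorphisms
\begin{equation}
\label{eq:graded}
(\FF[\xx]/\gr \II(P_n))_d \cong L_d/L_{d-1}.
\end{equation}
The space $L_n$ contains all functions, since $\prod_i x_{i,w(i)}$ restricts to the
indicator function of $w$. Moreover, every generator of $I_n$ agrees on $P_n$ with a
polynomial of lower degree: $x_{i,j}^2$ with $x_{i,j}$, the other products with $0$,
and the sums with $1$. Hence
\begin{equation}
\label{eq:lower}
\dim \FF[\xx]/\gr \II(P_n) = n! \qquad \text{and} \qquad I_n \subseteq \gr \II(P_n).
\end{equation}

\subsection{Shadow lines}
A \emph{rook placement} is a finite set of lattice points, no two in the same row or
column. If $\RRR$ is a rook placement on the board, we put
$m(\RRR) = \prod_{(i,j) \in \RRR} x_{i,j}$. Write $(i,j) \prec (i',j')$ when $i < i'$
and $j < j'$. Chains and antichains refer to this partial order.

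Remove the minimal points of a rook placement, then the minimal points of what
remains, and so on. The sets $W_1, W_2, \dots$ removed are its \emph{layers}. Each
layer is an antichain, and each point of $W_{t+1}$ is $\succ$ some point of $W_t$. So
the number of layers is the largest size of a chain. The same holds, with the order
reversed, if we remove maximal points instead.

Now let $W_t = \{(i_1,j_1), \dots, (i_s,j_s)\}$ be a layer of the graph of
$w \in \symm_n$, with $i_1 < \dots < i_s$ and thus $j_1 > \dots > j_s$. Its
\emph{shadow} is the set of points weakly northeast of some point of $W_t$. The
boundary of the shadow is the $t$-th \emph{shadow line} of $w$, a staircase whose
northeast corners are
\begin{equation}
\label{eq:corners}
(i_2,j_1), \ (i_3,j_2), \ \dots, \ (i_s,j_{s-1}).
\end{equation}
The \emph{shadow set} $\SSS(w)$ consists of the corners \eqref{eq:corners} of all the
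layers, and $\sss(w) = m(\SSS(w))$. There are $\lis(w)$ layers, each with one corner
fewer than it has points, so
\begin{equation}
\label{eq:degree}
\deg \sss(w) = n - \lis(w).
\end{equation}

\section{Standard monomials and Hilbert series}
\label{sec:basis}

\subsection{Completing a rook placement}
Fix a rook placement $\RRR \subseteq [n] \times [n]$ and put $r = n - |\RRR|$.

\begin{defn}
\label{def:completion}
Let $a_1 < \dots < a_r$ be the columns and $b_1 < \dots < b_r$ the rows of the board
which $\RRR$ leaves empty. The \emph{completion} of $\RRR$ is
$\Rhat = \RRR \cup N \cup E$, where
\[
N = \{ (a_t, n+t) : 1 \leq t \leq r \}
\qquad \text{and} \qquad
E = \{ (n+t, b_t) : 1 \leq t \leq r \}.
\]
\end{defn}

Thus $\Rhat$ is the graph of a permutation of $[n+r]$. The sets $N$ and $E$ are
chains of $r$ points each, and no point of $N$ is comparable with a point of $E$. We
ask whether $\Rhat$ has a longer chain.

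Here are the completions of $\{(2,4),(3,5),(5,3)\}$ and $\{(2,3),(4,5),(5,4)\}$, for
which $n = 5$ and $r = 2$. The points of $\RRR$ are solid discs and the added points
are hollow. The left completion has a chain of three points. The right one is a union
of two antichains, each drawn as a staircase. The southwest corners of the
staircases, marked by squares, form the graph of $w = [3,1,5,4,2]$, and
$\SSS(w) = \RRR$.

\begin{center}
\begin{tikzpicture}[scale=0.55]
\draw[gray] (1,1) grid (5,5);
\draw[very thick, dashed, blue] (2,4) -- (3,5) -- (4,7);
\foreach \x/\y in {2/4, 3/5, 5/3} \fill[red] (\x,\y) circle (5pt);
\foreach \x/\y in {1/6, 4/7, 6/1, 7/2}
  \draw[red, thick, fill=white] (\x,\y) circle (5pt);
\begin{scope}[xshift=11cm]
\draw[gray] (1,1) grid (5,5);
\draw[very thick] (1,6) -- (1,3) -- (2,3) -- (2,1) -- (6,1);
\draw[very thick] (3,7) -- (3,5) -- (4,5) -- (4,4) -- (5,4) -- (5,2) -- (7,2);
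\foreach \x/\y in {2/3, 4/5, 5/4} \fill[red] (\x,\y) circle (5pt);
\foreach \x/\y in {1/6, 3/7, 6/1, 7/2}
  \draw[red, thick, fill=white] (\x,\y) circle (5pt);
\foreach \x/\y in {1/3, 2/1, 3/5, 4/4, 5/2}
  \fill (\x-0.16,\y-0.16) rectangle (\x+0.16,\y+0.16);
\end{scope}
\end{tikzpicture}
\end{center}

\subsection{Chains give relations}
We first treat the situation on the left.

\begin{lemma}
\label{lem:chain}
If $\Rhat$ contains a chain $C$ of $r+1$ points, then $m(\RRR)$ is not standard.
\end{lemma}

\begin{proof}
The chain $C$ cannot meet both $N$ and $E$, so by symmetry we may assume that it
misses $E$. Then $C$ occupies a set $A \subseteq [n]$ of $r+1$ columns, and these
columns contain no point of $\RRR \setminus C$. Write
$C \cap \RRR = \{ (i_1,j_1) \prec \dots \prec (i_p,j_p) \}$. Any points of $N$ come
last in $C$, so $i_1, \dots, i_p$ are the $p$ smallest elements of $A$. Since the row
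sums lie in $I_n$, we have
\begin{equation}
\label{eq:relation}
m(\RRR \setminus C) \prod_{k=1}^p \Bigl( \sum_{i \in A} x_{i,j_k} \Bigr)
\equiv
(-1)^p \, m(\RRR \setminus C)
\prod_{k=1}^p \Bigl( \sum_{i \in [n] \setminus A} x_{i,j_k} \Bigr)
\pmod{I_n}.
\end{equation}
Each monomial on the right has $n-r$ factors, all from the $n-r-1$ columns outside
$A$. Two of its factors share a column, so both sides of \eqref{eq:relation} lie in
$I_n$.

Expand the left side and discard the terms with two factors in one column. This
leaves
\[
m(\RRR \setminus C) \sum_{\varphi} x_{\varphi(1),j_1} \cdots x_{\varphi(p),j_p}
\in I_n,
\]
where $\varphi$ runs over the injections $[p] \to A$. The injection $k \mapsto i_k$
contributes $m(\RRR)$. For any other $\varphi$, take the first $k$ with
$\varphi(k) \neq i_k$. The values $\varphi(k), \dots, \varphi(p)$ are all at least
$i_k$, so by \eqref{eq:order} each of
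$x_{\varphi(k),j_k}, \dots, x_{\varphi(p),j_p}$ is smaller than $x_{i_k,j_k}$. Hence
$m(\RRR)$ is the leading monomial.
\end{proof}

In the left picture $A = \{2,3,4\}$, and \eqref{eq:relation} reads
\[
x_{5,3} (x_{2,4} + x_{3,4} + x_{4,4}) (x_{2,5} + x_{3,5} + x_{4,5})
\equiv x_{5,3} (x_{1,4} + x_{5,4}) (x_{1,5} + x_{5,5}).
\]
The right side is a cubic supported in columns $1$ and $5$, so it lies in $I_5$.

\subsection{Antichains give shadow lines}
We turn to the situation on the right.

\begin{lemma}
\label{lem:antichain}
If $\Rhat$ contains no chain of $r+1$ points, then $\RRR = \SSS(w)$ for some
$w \in \symm_n$.
\end{lemma}

\begin{proof}
Repeatedly removing the \emph{maximal} points splits $\Rhat$ into $r$ antichains,
which we call $D_r, D_{r-1}, \dots, D_1$ in order of removal. The index increases
strictly along any chain, so $D_t$ contains the $t$-th point of $N$, the $t$-th point
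of $E$, and no other point off the board. From west to east, $D_t$ therefore has the
form
\[
(i_1, n+t), \ (i_2,j_1), \ \dots, \ (i_s,j_{s-1}), \ (n+t, j_s)
\]
with $s \geq 1$, $i_1 < \dots < i_s \leq n$, and $n \geq j_1 > \dots > j_s$. Define
the antichain
\[
W_t = \{ (i_1,j_1), \ (i_2,j_2), \ \dots, \ (i_s,j_s) \}.
\]
Among the rows and columns numbered $1, \dots, n$, the sets $W_t$ and $D_t$ occupy
the same ones. So $W_1 \cup \dots \cup W_r$ is the graph of a permutation
$w \in \symm_n$. The corners \eqref{eq:corners} of $W_t$ are the points of
$D_t \cap \RRR$, so it remains only to see that $W_1, \dots, W_r$ are the layers
of $w$.

A point $(i,j)$ of the board is in the shadow of $W_t$ if and only if it is $\prec$
no point of $D_t$. Indeed, both conditions fail when $i < i_1$, and otherwise both
say that $j \geq j_k$, where $k$ is largest with $i_k \leq i$. For $t < r$, each
point of $D_t$ is $\prec$ some point of $D_{t+1}$, so the shadows shrink as $t$
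grows. Thus $W_t \cup \dots \cup W_r$ lies in the shadow of the antichain $W_t$, and
its minimal points are exactly those of $W_t$, as required.
\end{proof}

\subsection{The shadow monomial basis}
The theorem of Rhoades now follows by counting.

\begin{theorem}[{\cite[Thm.~3.12]{Rhoades}}]
\label{thm:main}
Over any field $\FF$ we have $I_n = \gr \II(P_n)$. The $n!$ monomials $\sss(w)$, for
$w \in \symm_n$, are distinct and descend to a basis of $\FF[\xx]/I_n$. They are
exactly the standard monomials of $I_n$ for every lexicographic order satisfying
\eqref{eq:order}, and in particular for the Toeplitz order.
\end{theorem}

\begin{proof}
A standard monomial is divisible by no quadratic generator of $I_n$, so it is
$m(\RRR)$ for some rook placement $\RRR$. By Lemmas~\ref{lem:chain}
and~\ref{lem:antichain}, it is a shadow monomial. With \eqref{eq:lower}, this gives
\begin{align*}
n! = \dim \FF[\xx]/\gr \II(P_n) &\leq \dim \FF[\xx]/I_n \\
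&= \# \{ \text{standard monomials} \}
\leq \# \{ \sss(w) : w \in \symm_n \} \leq n!.
\end{align*}
All three inequalities are therefore equalities. The first gives
$I_n = \gr \II(P_n)$, the second shows that every shadow monomial is standard, and
the third shows that the $\sss(w)$ are distinct.
\end{proof}

For a rook placement $\RRR$ on the board, $m(\RRR)$ restricts on $P_n$ to the
indicator function $\one_\RRR$ of the permutations whose graph contains $\RRR$. Every
monomial of degree at most $d$ restricts to zero or to some $\one_\RRR$ with
$|\RRR| \leq d$. If $|\RRR| < n$, filling a fixed empty row in all possible ways
writes $\one_\RRR$ as a sum of indicators with one more rook. So for
$0 \leq d \leq n$ we have
\begin{equation}
\label{eq:local}
L_d = \operatorname{span}_\FF \{ \one_\RRR : |\RRR| = d \},
\end{equation}
which is the space of \emph{$d$-local statistics} of \cite{HR}.

\begin{corollary}[{\cite[Cor.~3.13, Thm.~3.16]{Rhoades}}]
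The Hilbert series of $\FF[\xx]/I_n$ is given by \eqref{eq:hilbert}. The functions
$\one_{\SSS(w)}$ with $\lis(w) \geq n-d$ form a basis of $L_d$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:degree}, the monomials $\sss(w)$ with
$\lis(w) = n-k$ give a basis of $(\FF[\xx]/I_n)_k$. By \eqref{eq:graded} they also
give a basis of $L_k/L_{k-1}$. Take the union over $k \leq d$.
\end{proof}

\section{Module structure}
\label{sec:module}

The group $\symm_n \times \symm_n$ acts on $\FF[\xx]/I_n$ by permuting columns and
rows. We include the description of this action so that the structure theorems of
\cite{Rhoades} can be read in one place. The argument in this section is that of
Rhoades.

Assume that $n! \neq 0$ in $\FF$. We use two classical facts about the irreducible
$\symm_n$-modules $V^\lambda$, indexed by partitions $\lambda \vdash n$; see
\cite{James}. First, the $V^\lambda$ are self-dual and
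$\FF[\symm_n] \cong \bigoplus_\lambda \End_\FF(V^\lambda)$ as algebras. Second, by
the branching rule, $V^\lambda$ has a nonzero vector fixed by
$\symm_k \subseteq \symm_n$ if and only if $\lambda_1 \geq k$.

\begin{corollary}[{\cite[Thm.~4.2]{Rhoades}}]
If $n! \neq 0$ in $\FF$, then for every $d \geq 0$ there is an isomorphism of
$\symm_n \times \symm_n$-modules
\[
(\FF[\xx]/I_n)_d \cong
\bigoplus_{\lambda \vdash n, \ \lambda_1 = n-d} V^\lambda \otimes V^\lambda.
\]
\end{corollary}

\begin{proof}
Both sides vanish for $d \geq n$, so let $d < n$. Regard functions on $\symm_n$ as
elements of $\FF[\symm_n]$. The $\one_\RRR$ with $|\RRR| = d$ are the two-sided
translates of $\eta = \sum_{w \in \symm_{n-d}} w$. By \eqref{eq:local}, $L_d$ is the
two-sided ideal generated by $\eta$. It is therefore the sum of the blocks
$\End_\FF(V^\lambda) \cong V^\lambda \otimes V^\lambda$ with
$\eta V^\lambda \neq 0$, that is, with $\lambda_1 \geq n-d$. Now apply
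Theorem~\ref{thm:main} and the isomorphism \eqref{eq:graded}, which is equivariant.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Since shadow monomials are standard, Lemma~\ref{lem:chain} supplies the converse of
Lemma~\ref{lem:antichain}. We obtain a test for shadow sets which does not mention
shadow lines: a rook placement $\RRR \subseteq [n] \times [n]$ is the shadow set of a
permutation in $\symm_n$ if and only if
\[
\lis(\Rhat) = n - |\RRR|.
\]

The completion also makes sense for a matrix of nonnegative integers whose row and
column sums are bounded by prescribed margins: one places the missing amounts along
two chains outside the matrix. We leave open whether this gives a comparably short
proof of the theorem of Oh and Rhoades \cite{OR} on contingency tables. The
pigeonhole step in Lemma~\ref{lem:chain} has an evident analogue there, but the
identification of the leading monomial would need a further argument.

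\end{document}
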